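\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mi}{{\rm Mi}}
\newcommand{\Ma}{{\rm Ma}}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}

\begin{document}

\title[A short proof of the LDP for the cluster sizes]
{A short proof of the large-deviations principle for the cluster sizes of a sparse Erd\H{o}s--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
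Andreis, K\"onig and Patterson proved a joint large-deviations principle for the microscopic and macroscopic component sizes of the Erd\H{o}s--R\'enyi graph $\Gcal(N,t_N/N)$, where $t_N\to t\in(0,\infty)$. We give a short, self-contained proof in which components of all sizes are treated by one formula. We show that every configuration of component sizes has probability $\e^{-NF+o(N)}$, uniformly, where $F$ is an explicit continuous function on the compact state space. The principle follows by compactness. No asymptotics for connectivity probabilities are quoted: a cyclic shift of parking functions gives all that is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix $t\in(0,\infty)$ and a sequence $t_N\to t$. We consider the random graph $\Gcal(N,t_N/N)$ on $[N]=\{1,\dots,N\}$, in which each edge is present independently with probability $t_N/N$. Andreis, K\"onig and Patterson \cite{AKP21} found a large-deviations principle (LDP) that describes its components of finite size and of size of order $N$ simultaneously. The minimizers of their rate function exhibit the emergence of the giant component at $t=1$.

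The purpose of this paper is a simpler proof of that LDP, under the same hypotheses. The proof in \cite{AKP21} sorts the components into microscopic, mesoscopic and macroscopic ones, and bounds the contribution of each class from above and from below. We show that this sorting is unnecessary. One approximation is valid for components of every size, and it leads to a continuous function of the configuration.

Section~\ref{sec-measures} fixes the notation, Section~\ref{sec-result} states the theorem and explains the idea, and Section~\ref{sec-related} discusses earlier work. Sections~\ref{sec-prep} and~\ref{sec-proof} contain the proof.

\subsection{The two empirical measures}\label{sec-measures}

Let $S_1\geq S_2\geq\dots\geq S_n$ be the component sizes of the graph, and put
\[
\Mi^{(N)}=\frac1N\sum_{i=1}^n\delta_{S_i},\qquad \Ma^{(N)}=\sum_{i=1}^n\delta_{S_i/N}.
\]
The first measure takes values in the compact space
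\[
\Ncal=\Big\{\Lambda=(\lambda_k)_{k\in\N}\in[0,\infty)^\N\colon c_\Lambda:=\sum_k k\lambda_k\leq1\Big\},
\]
which carries the product topology. The second takes values in the space $\Mcal$ of point measures $\alpha$ on $(0,1]$ with $c_\alpha:=\int x\,\alpha(\d x)\leq1$, which carries the vague topology.

We list the atoms of $\alpha\in\Mcal$ with multiplicity as $\alpha_1\geq\alpha_2\geq\cdots$, adding zeros if there are finitely many. Then $\alpha_j\leq1/j$, and these sequences form a closed subset of $[0,1]^\N$. If $f$ is continuous on $[0,1]$ and vanishes on $[0,\eps]$, then $\int f\,\d\alpha=\sum_{j\leq1/\eps}f(\alpha_j)$. So the map from sequences to measures is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Thus $\Ncal\times\Mcal$ is compact and metrizable, and convergence in it means convergence of each $\lambda_k$ and each $\alpha_j$. The maps $c_\Lambda$ and $c_\alpha$ are suprema of continuous partial sums, so the set
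\[
\Kcal=\{(\Lambda,\alpha)\in\Ncal\times\Mcal\colon c_\Lambda+c_\alpha\leq1\}
\]
is closed.

\subsection{The large-deviations principle}\label{sec-result}

The following is Theorem~1.1 of \cite{AKP21}. We use the convention $0\log0=0$.

\begin{theorem}[LDP for the component sizes]\label{thm-LDP}
As $N\to\infty$, the pair $(\Mi^{(N)},\Ma^{(N)})$ satisfies an LDP on $\Ncal\times\Mcal$ with speed $N$ and good rate function
\[
I(\Lambda,\alpha)=
\begin{cases}
I_{\Mi}(\Lambda)+I_{\Ma}(\alpha)+(1-c_\Lambda-c_\alpha)\big(\frac t2-\log t\big)&\text{if }(\Lambda,\alpha)\in\Kcal,\\
\infty&\text{otherwise,}
\end{cases}
\]
where
\begin{align*}
I_{\Mi}(\Lambda)&=\sum_{k=1}^\infty\lambda_k\log\frac{k!\,t\lambda_k}{\e\,k^{k-2}}+c_\Lambda\Big(1+\frac t2-\log t\Big),\\
I_{\Ma}(\alpha)&=\int_{(0,1]}\Big[x\log\frac{x}{1-\e^{-tx}}+\frac t2x(1-x)\Big]\,\alpha(\d x).
\end{align*}
\end{theorem}

The discontinuous quantities $c_\Lambda$ and $c_\alpha$ can be removed from this formula. Put
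\[
b_k=\frac{t\,k!\,\e^{k-1}}{k^{k-2}},\qquad h(x)=\log\frac{\sinh(tx/2)}{tx/2},\qquad h(0)=0.
\]
The function $h$ is continuous on $[0,1]$. Since $u\leq\sinh u\leq u\e^u$ for $u\geq0$, it satisfies
\begin{equation}\label{hbound}
0\leq h(x)\leq tx/2.
\end{equation}
On the whole of $\Ncal\times\Mcal$, define
\begin{equation}\label{Fdef}
F(\Lambda,\alpha)=\frac t2-\log t+\sum_{k=1}^\infty\lambda_k\log(b_k\lambda_k)-\sum_{j=1}^\infty\alpha_jh(\alpha_j).
\end{equation}
Both series converge absolutely, see Lemma~\ref{lem-cont}. By the definition of $b_k$ and the identity $1-\e^{-tx}=tx\,\e^{h(x)-tx/2}$,
\[
I_{\Mi}(\Lambda)=\sum_k\lambda_k\log(b_k\lambda_k)+c_\Lambda\Big(\frac t2-\log t\Big),\qquad
I_{\Ma}(\alpha)=-\sum_j\alpha_jh(\alpha_j)+c_\alpha\Big(\frac t2-\log t\Big).
\]
Therefore
\begin{equation}\label{IisF}
I=F\quad\text{on }\Kcal.
\end{equation}

The idea is to evaluate $F$ at the pair $(\Mi^{(N)},\Ma^{(N)})$ itself. This pair is never in $\Kcal$, because both of its masses equal one, and every component enters both series in \eqref{Fdef}. The double counting does no harm, since the first series is insensitive to large components and the second to small ones. We prove that $F$ gives the exponential rate of every single configuration (Proposition~\ref{prop-local}), that $F$ is continuous (Lemma~\ref{lem-cont}), and that the limits of configurations are exactly the points of $\Kcal$ (Lemma~\ref{lem-limits}). The theorem follows from these three facts in a few lines.

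\subsection{Related works}\label{sec-related}

Several parts of Theorem~\ref{thm-LDP} predate \cite{AKP21}. O'Connell \cite{OC98} treated the largest component, Puhalskii \cite{Pu05} the macroscopic sizes together with the number of components, and Biskup, Chayes and Smith \cite{BCS07} the number of vertices in large components. Bordenave and Caputo \cite{BC15} obtained an LDP for the local structure of the graph.

The proof in \cite{AKP21} starts from the exact law of the component sizes. It uses two cut-off sequences, separate upper and lower estimates in each of the three size ranges, and Stepanov's bounds and sharp asymptotics for the probability of connectedness \cite{St70}. The extension to inhomogeneous graphs in \cite{AKLP23} also separates the three ranges. Sun \cite{Su23} rewrites the exact law in terms of a conditioned compound Poisson process and derives moderate deviations from it.

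From \cite{AKP21} we keep the starting formula, the counting of configurations, and the device of placing unused vertices in components of one intermediate size. The tail bound in Lemma~\ref{lem-cont} is a two-sided relative of an entropy estimate used there. What we add is the size-independent approximation of Lemma~\ref{lem-weight} and its combination with the continuity of $F$. These replace the six estimates for the three ranges, together with the limits in the cut-off parameters.

The ingredients of our connectivity bound, Lemma~\ref{lem-conn}, are known, and we include its short proof to keep the paper self-contained. Upper bounds of this kind go back to \cite{St70}. A two-sided bound with the same loss of a factor $k$ is proved in \cite[Section~3]{BCS07} by means of directed graphs. The link between connected graphs, exploration and parking functions is classical \cite{Kr80,Sp97}, and Chinyaev and Shklyaev \cite[Lemma~2.1]{CS25} give a Poisson version of formula \eqref{parking} below. The cyclic shift is Pollak's, see \cite{FR74}. The description of parking functions as minimizers is a case of the potential-theoretic description of reduced divisors by Baker and Shokrieh \cite{BS13}.

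\section{Preparations}\label{sec-prep}

We write $q=1-p$, and $\mu_k(p)$ for the probability that $\Gcal(k,p)$ is connected.

\subsection{The law of the component sizes}

A \emph{configuration} is an element of
\[
\Ncal_N=\Big\{\ell=(\ell_k)_{k\in\N}\in\N_0^\N\colon\sum_kk\ell_k=N\Big\},
\]
that is, a partition of the integer $N$ with $\ell_k$ parts of size $k$. Let $P_N(\ell)$ be the probability that $\Gcal(N,p)$ has exactly $\ell_k$ components of size $k$ for every $k$. On this event, $(\Mi^{(N)},\Ma^{(N)})$ equals
\[
z_N(\ell)=\Big(\frac\ell N,\ \sum_k\ell_k\delta_{k/N}\Big).
\]

There are $N!/\prod_k(k!^{\ell_k}\ell_k!)$ partitions of the set $[N]$ with $\ell_k$ blocks of size $k$ for every $k$. The blocks are the components if and only if each block is connected and no edge joins two blocks. These conditions concern disjoint sets of pairs, and $\frac12\sum_k\ell_kk(N-k)$ pairs join different blocks. This gives the standard formula (cf.\ \cite[Corollary~2.2]{AKP21})
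\begin{equation}\label{exact}
P_N(\ell)=N!\prod_{k=1}^N\frac1{\ell_k!}\Big(\frac{w_k}{k!}\Big)^{\ell_k},\qquad\text{where } w_k=\mu_k(p)\,q^{k(N-k)/2}.
\end{equation}

If $d$ of the numbers $\ell_k$ are non-zero, then $1+\dots+d\leq N$, so $d\leq\sqrt{2N}$. Since $\ell$ is determined by the list of the $d$ corresponding pairs $(k,\ell_k)$,
\begin{equation}\label{count}
|\Ncal_N|\leq(N+1)^{2\sqrt{2N}}=\e^{o(N)}.
\end{equation}

\subsection{The connectivity probability}

\begin{lemma}\label{lem-conn}
For all $k\in\N$ and $p\in(0,1)$,
\[
\mu_k(p)=\frac{\theta_k}{k}\,(1-q^k)^{k-1}\qquad\text{with}\qquad 1\leq\theta_k\leq\min\{k,\,q^{-k^2}\}.
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\geq2$. For $y\in\N_0^{k-1}$ put $|y|=\sum_vy_v$ and $n_j(y)=\#\{v\colon y_v<j\}$. Call $y$ a \emph{parking function} if $n_j(y)\geq j$ for $j=1,\dots,k-1$. Every parking function lies in $Y=\{0,\dots,k-1\}^{k-1}$.

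Explore $\Gcal(k,p)$ as follows. Initially only the vertex $k$ is discovered. At step $j=0,1,\dots$, select the smallest discovered vertex not selected before, test it for an edge to each undiscovered vertex, and declare the neighbours found to be discovered. Stop when no vertex can be selected.

No pair is tested twice. We may therefore generate the exploration from independent Bernoulli$(p)$ variables $\xi_{v,j}$, $v\in[k-1]$, $j\geq0$, using $\xi_{v,j}$ if $v$ is tested at step $j$. The variables $X_v=\min\{j\colon\xi_{v,j}=1\}$ are independent, with $\P(X_v=j)=pq^j$. After steps $0,\dots,j-1$, we have discovered $1+n_j(X)$ vertices and selected $j$. So step $j$ can then be made exactly when $n_j(X)\geq j$. The graph is connected if and only if all $k$ vertices get selected, that is, if and only if $X$ is a parking function. Hence
\begin{equation}\label{parking}
\mu_k(p)=p^{k-1}\sum_{y\text{ parking}}q^{|y|}.
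\end{equation}

For $y\in Y$, let $y^{(j)}\in Y$ be obtained by subtracting $j$ from every coordinate, modulo $k$. These shifts divide $Y$ into orbits of size $k$. For $1\leq j\leq k-1$,
\[
|y^{(j)}|-|y|=k\,n_j(y)-j(k-1)=k\big(n_j(y)-j\big)+j.
\]
This is positive if $n_j(y)\geq j$ and negative otherwise. So each orbit contains exactly one parking function, namely its unique element with the smallest sum. Summing over the orbits $\mathcal O$, and using $p^{k-1}\sum_{y\in Y}q^{|y|}=(1-q^k)^{k-1}$, we get
\[
\mu_k(p)=p^{k-1}\sum_{\mathcal O}\max_{y\in\mathcal O}q^{|y|},\qquad
\frac{(1-q^k)^{k-1}}{k}=p^{k-1}\sum_{\mathcal O}\frac1k\sum_{y\in\mathcal O}q^{|y|}.
\]
For any $k$ numbers in $[q^{k^2},1]$, the ratio of their maximum to their mean lies between $1$ and $\min\{k,q^{-k^2}\}$. This proves the lemma.
\end{proof}

From now on $p=t_N/N$, and
\[
\eps_N=|t_N-t|+\frac{\log N}{\sqrt N},
\]
which tends to zero. All estimates are for large $N$, and the constants in $O(\cdot)$ depend only on $t$.

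\begin{lemma}[One formula for all sizes]\label{lem-weight}
Uniformly in $1\leq k\leq N$,
\[
w_k=k^{k-2}\Big(\frac tN\Big)^{k-1}\exp\Big(kh\Big(\frac kN\Big)-\frac{kt}2+O(k\eps_N)\Big).
\]
\end{lemma}

\begin{proof}
Write $x=k/N$ and $q=\e^{-\tau/N}$, so that $\tau=t_N+O(1/N)=t+O(\eps_N)$. Since $1-q^k=2q^{k/2}\sinh(\tau x/2)$, Lemma~\ref{lem-conn} gives
\[
w_k=\frac{\theta_k}k\,\big(2\sinh(\tau x/2)\big)^{k-1}\,q^{k(N-1)/2}.
\]
The last factor is $\exp(-kt/2+O(k\eps_N))$. The minimum of two non-negative numbers is at most their geometric mean, so
\[
0\leq\log\theta_k\leq\min\Big\{\log N,\frac{\tau k^2}N\Big\}\leq k\sqrt{\frac{\tau\log N}N}=O(k\eps_N).
\]
The derivative of $s\mapsto\log\sinh(sx/2)$ is $\frac x2\coth(sx/2)$. It lies in $[0,\frac12+\frac1s]$, because $\coth u\leq1+1/u$ for $u>0$. Hence
\[
2\sinh(\tau x/2)=2\sinh(tx/2)\,\e^{O(\eps_N)}=tx\,\e^{h(x)+O(\eps_N)}.
\]
This yields the claim with $(k-1)h(x)$ in place of $kh(x)$. By \eqref{hbound}, the difference is at most $tk/(2N)=O(k\eps_N)$.
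\end{proof}

\section{Proof of the large-deviations principle}\label{sec-proof}

We establish the three facts announced in Section~\ref{sec-result} and combine them at the end of the section. We use Stirling's formula in the form
\begin{equation}\label{stirling}
1\leq n!\,(\e/n)^n\leq\e n,\qquad n\in\N.
\end{equation}

\begin{prop}[Probability of a configuration]\label{prop-local}
Uniformly in $\ell\in\Ncal_N$,
\[
\frac1N\log P_N(\ell)=-F(z_N(\ell))+O(\eps_N).
\]
\end{prop}

\begin{proof}
In terms of $b_k$, Lemma~\ref{lem-weight} reads
\[
\frac{w_k}{k!}=\frac N{\e\,b_k}\Big(\frac\e N\Big)^k\exp\Big(k\Big[h\Big(\frac kN\Big)-\frac t2+\log t+O(\eps_N)\Big]\Big).
\]
Insert this in \eqref{exact}. Replace $N!$ by $(N/\e)^N$, and $\ell_k!$ by $(\ell_k/\e)^{\ell_k}$ whenever $\ell_k\geq1$. There are at most $1+\sqrt{2N}$ replacements, so by \eqref{stirling} they change the logarithm by $O(\sqrt N\log N)=O(N\eps_N)$. Since $\sum_kk\ell_k=N$, the powers of $N/\e$ cancel, and we obtain
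\[
\frac1N\log P_N(\ell)=-\sum_k\frac{\ell_k}N\log\Big(b_k\frac{\ell_k}N\Big)+\sum_k\ell_k\frac kN\,h\Big(\frac kN\Big)-\frac t2+\log t+O(\eps_N).
\]
By \eqref{Fdef}, this is the assertion.
\end{proof}

\begin{lemma}\label{lem-cont}
Both series in \eqref{Fdef} converge absolutely and uniformly on $\Ncal\times\Mcal$. In particular, $F$ is finite and continuous.
\end{lemma}

\begin{proof}
By \eqref{hbound} and $\alpha_j\leq1/j$, we have $0\leq\alpha_jh(\alpha_j)\leq t/(2j^2)$, which settles the second series. For the first, \eqref{stirling} gives $t/\e\leq b_k\leq tk^3$, so $|\log b_k|\leq C\sqrt k$ with $C=C(t)$. For $\lambda\in(0,1]$, the inequality $\log u\leq u$ gives
\[
|\lambda\log\lambda|=\lambda\sqrt k+\lambda\log\big(\e^{-\sqrt k}/\lambda\big)\leq\lambda\sqrt k+\e^{-\sqrt k}.
\]
As $\sum_kk\lambda_k\leq1$, it follows that
\[
\sum_{k>R}|\lambda_k\log(b_k\lambda_k)|\leq\frac{C+1}{\sqrt R}+\sum_{k>R}\e^{-\sqrt k},
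\]
which tends to zero as $R\to\infty$. Each term of either series is a continuous function of one coordinate, so $F$ is continuous.
\end{proof}

\begin{lemma}[Limits of configurations]\label{lem-limits}
Let $z=(\Lambda,\alpha)\in\Ncal\times\Mcal$.
\begin{enumerate}
\item If $\ell^{(N)}\in\Ncal_N$ and $z_N(\ell^{(N)})\to z$ along a subsequence, then $z\in\Kcal$.
\item If $z\in\Kcal$, then there are $\ell^{(N)}\in\Ncal_N$, $N\in\N$, with $z_N(\ell^{(N)})\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s_1\geq s_2\geq\cdots$ for the parts of $\ell=\ell^{(N)}$, followed by zeros. Then $z_N(\ell)\to z$ means that $\ell_k/N\to\lambda_k$ and $s_j/N\to\alpha_j$ for all $k$ and $j$.

(1) For each $R\in\N$,
\[
\sum_{k\leq R}k\ell_k+\sum_{j\leq R}s_j\leq N+R^2,
\]
because at most $R$ parts are counted twice, each of size at most $R$. Divide by $N$, let $N\to\infty$ along the subsequence, and then let $R\to\infty$. This gives $c_\Lambda+c_\alpha\leq1$.

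(2) Let $m=\lfloor\sqrt N\rfloor$. Take $\lfloor N\lambda_k\rfloor$ parts of size $k$ for each $k<m$, and one part of size $\lfloor N\alpha_j\rfloor$ for each $j$ with $N\alpha_j\geq m$. Their total size is at most $N(c_\Lambda+c_\alpha)\leq N$. Cut the remainder into parts of size $m$ and at most one smaller part. Then $|\ell_k-N\lambda_k|\leq1$ for $k<m$. If $N\alpha_j\geq m$, then $s_j=\lfloor N\alpha_j\rfloor$. Otherwise both $s_j$ and $N\alpha_j$ lie in $[0,m]$. Since $m\to\infty$ and $m/N\to0$, all coordinates converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LDP}]
Write $Z_N=(\Mi^{(N)},\Ma^{(N)})$. By Proposition~\ref{prop-local} and Lemma~\ref{lem-cont}, along any subsequence,
\begin{equation}\label{key}
z_N(\ell^{(N)})\to z\qquad\Longrightarrow\qquad\frac1N\log P_N(\ell^{(N)})\to-F(z).
\end{equation}
By \eqref{IisF}, $I$ equals the continuous function $F$ on the compact set $\Kcal$, and it is infinite elsewhere. So its level sets are compact. It is non-negative by \eqref{key} and Lemma~\ref{lem-limits}(2).

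\emph{Lower bound.} Let $G\subset\Ncal\times\Mcal$ be open and $z\in G\cap\Kcal$. Choose $\ell^{(N)}$ as in Lemma~\ref{lem-limits}(2). Then $z_N(\ell^{(N)})\in G$ for large $N$, so \eqref{key} gives
\[
\liminf_{N\to\infty}\frac1N\log\P(Z_N\in G)\geq-F(z)=-I(z).
\]
As $I=\infty$ outside $\Kcal$, the left-hand side is at least $-\inf_GI$.

\emph{Upper bound.} Let $A\subset\Ncal\times\Mcal$ be closed. Pass to a subsequence along which $\frac1N\log\P(Z_N\in A)$ tends to its limit superior. We may assume that these probabilities are positive, since otherwise the limit superior is $-\infty$. Let $\ell^{(N)}$ be a most probable configuration among those with $z_N(\ell)\in A$, so that
\[
\P(Z_N\in A)\leq|\Ncal_N|\,P_N(\ell^{(N)}).
\]
By compactness, $z_N(\ell^{(N)})$ converges along a further subsequence to some $z\in A$, and $z\in\Kcal$ by Lemma~\ref{lem-limits}(1). Now \eqref{count} and \eqref{key} give
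\[
\limsup_{N\to\infty}\frac1N\log\P(Z_N\in A)\leq-F(z)=-I(z)\leq-\inf_AI.\qedhere
\]
\end{proof}

\end{document}
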